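\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\uR}{\underline{\mathbb{R}}}
\newcommand*{\oS}{\overline{S}}
\newcommand*{\mol}{\overline{m}}
\newcommand*{\mul}{\underline{m}}
\newcommand*{\xx}{\mathbf{x}}
\newcommand*{\yy}{\mathbf{y}}
\newcommand*{\zz}{\mathbf{z}}

\begin{document}

\title[Intertwining by partial sums]{A short proof of intertwining and
equioscillation for sums of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas, Nagy and R\'ev\'esz proved that, for sums of translates of a
singular, monotone, strictly concave kernel, the interval maxima of two
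different regular node systems always intertwine, and that a unique
equioscillating node system solves both the minimax and the maximin
problem. Their proof rests on a homeomorphism theorem established in a
separate paper. We derive these results from one summation by parts: the
smallest partial sum of the weighted displacements of the nodes marks an
interval on which the maximum increases. The proof of intertwining uses
neither singularity of the kernel nor semicontinuity of the field, so it
also settles the nonsingular intertwining conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bojanov \cite{Bojanov} solved the extremal problem of Chebyshev for
polynomials whose zeros have prescribed multiplicities. Farkas, Nagy and
R\'ev\'esz extended his solution to real exponents and weighted norms as
follows (Theorem 1.2 of \cite{FNR}).\footnote{Numbers of statements refer
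to the arXiv versions of the cited papers.}

\begin{theorem}\label{thm:Bojanov}
Let $r_1,\dots,r_n>0$, and let $w:[a,b]\to[0,\infty)$ be upper
semicontinuous and positive at $n+1$ or more points. For
$a\le x_1\le\dots\le x_n\le b$ put
$T_\xx(t):=\prod_{i=1}^n|t-x_i|^{r_i}$. Then exactly one node system $\xx$
minimizes the sup norm $\|wT_\xx\|$ over $[a,b]$. It is the only node
system for which there are points
$a\le t_0<x_1<t_1<\dots<x_n<t_n\le b$ with
\[
w(t_k)T_\xx(t_k)=\|wT_\xx\|\qquad(k=0,\dots,n).
\]
\end{theorem}

The logarithm of $wT_\xx$ has the form $J(t)+\sum_i r_iK(t-x_i)$, a sum of
translates in the sense of Fenton \cite{Fenton}. The nodes cut the
interval into $n+1$ parts, and the suprema $m_0(\xx),\dots,m_n(\xx)$ over
these parts are the subject of \cite{FNR}. The main result there, Theorem
4.1, is that they \emph{intertwine}: in passing from one regular node
system to any other, some $m_j$ goes up and some $m_i$ goes down.
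Alongside it stand Theorems 3.1 and 3.2 and Corollary 3.1, by which
exactly one node system makes all the $m_j$ equal, and this system alone
minimizes $\max_jm_j$ and maximizes $\min_jm_j$. In these statements $K$
is singular, monotone and strictly concave, and $J$ is upper
semicontinuous.

Both intertwining and uniqueness are deduced in \cite{FNR} from the
theorem of \cite{Homeo} that $\xx\mapsto(m_j(\xx)-m_{j-1}(\xx))_{j=1}^n$
maps the set of regular node systems homeomorphically onto $\RR^n$. That
theorem requires Lipschitz and derivative estimates for the $m_j$,
Clarke's inverse function theorem, connectedness of the domain,
properness, and a global inversion theorem. Intertwining then takes, in
addition, a perturbation lemma proved by induction on $n$ and an auxiliary
extremal problem. The later extensions to more general kernels and fields
\cite{FentonType} and to the real axis \cite{Nikiforova} build on these
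results. The only direct approach we know is in \cite{Nonsingular}, where
the same three authors prove intertwining for $n\le3$ by a case analysis.
They do so without assuming singularity, conjecture the result for all $n$
(Conjecture 2.4), and ask whether upper semicontinuity can be dropped too.

Here we give a direct proof for all $n$. It consists of a rule for
finding the right interval. Given node systems $\xx$ and $\yy$, form the
partial sums
\begin{equation}\label{eq:D}
D_0:=0,\qquad
D_\ell:=D_\ell(\xx,\yy):=\sum_{i=1}^{\ell}r_i(y_i-x_i)
\quad(\ell=1,\dots,n).
\end{equation}
\emph{If $D_j$ is the least of them, then the $j$th interval of $\xx$ lies
in the $j$th interval of $\yy$, and on it the sum of translates of $\xx$
lies below that of $\yy$.} Intertwining is immediate from this. The same
rule shows that a maximin point equioscillates, and that it is the unique
solution of both extremal problems. The full argument is in Sections
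\ref{sec:setting}--\ref{sec:main}, and it uses only compactness and the
supporting lines of concave functions. Section \ref{sec:conditions} treats
weaker hypotheses, including those of the conjecture, and Section
\ref{sec:appl} deduces Theorem \ref{thm:Bojanov}.

Several ingredients are borrowed. Lemma \ref{lem:major} is the classical
majorization inequality of Hardy--Littlewood--P\'olya and Karamata, in the
monotone form of Tomi\'c and Weyl and with the weights of Fuchs
\cite{Fuchs}; see also \cite{MOA,NP}. We include its standard proof.
Starting from an extremal partial sum is a device familiar from the cycle
lemma \cite{DM}. Pointwise comparison on nested intervals, by means of an
inequality for two nodes, is the method of \cite{Nonsingular}, the closest
earlier work. The displacement of nodes in the proof of Theorem
\ref{thm:equi} is the one used for Theorem 3.2 of \cite{FNR}, and it has
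its origin in \cite{Fenton}. Our contribution is the observation that
minimizing \eqref{eq:D} makes the majorization inequality applicable on
both sides of an interval at once.

\section{The setting}\label{sec:setting}

We keep the notation of \cite{FNR}. Let $\uR:=\RR\cup\{-\infty\}$, with
the topology that makes $\exp:\uR\to[0,\infty)$ a homeomorphism. A
\emph{kernel function} is a continuous $K:[-1,1]\to\uR$ which is finite
and concave on each of $(-1,0)$ and $(0,1)$. It is \emph{strictly concave}
if it is so on these two intervals, \emph{singular} if $K(0)=-\infty$, and
\emph{monotone} if it is non-increasing on $(-1,0)$ and non-decreasing on
$(0,1)$. A monotone kernel is finite except possibly at $0$.

An \emph{$n$-field function} is a function $J:[0,1]\to\uR$ which is
bounded above and finite at $n+1$ or more points.\footnote{In \cite{FNR}
the endpoints count only as half points. Every field function admitted
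there is admitted here.} No semicontinuity is assumed.

Throughout, we fix $n\ge1$, numbers $r_1,\dots,r_n>0$, a \emph{monotone}
kernel function $K$ and an $n$-field function $J$. The \emph{node systems}
are the points of
\[
\oS:=\{\xx\in\RR^n:0\le x_1\le\dots\le x_n\le1\},
\]
and $S$ denotes the interior of this simplex. For $\xx\in\oS$ and
$t\in[0,1]$ let
\[
f(\xx,t):=\sum_{i=1}^nr_iK(t-x_i),\qquad F(\xx,t):=J(t)+f(\xx,t).
\]
The function $f:\oS\times[0,1]\to\uR$ is continuous. With $x_0:=0$ and
$x_{n+1}:=1$, the intervals and \emph{interval maxima} of $\xx$ are
\[
I_j(\xx):=[x_j,x_{j+1}],\qquad
m_j(\xx):=\sup_{t\in I_j(\xx)}F(\xx,t)\qquad(j=0,\dots,n).
\]
Put $\mol:=\max_jm_j$ and $\mul:=\min_jm_j$. Then $\xx$ is an
\emph{equioscillation point} if $\mul(\xx)=\mol(\xx)$. The minimax and
maximin values are $M(S):=\inf_S\mol$ and $m(S):=\sup_S\mul$, and the set
of \emph{regular} node systems is
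\[
Y:=\{\xx\in\oS:\mul(\xx)>-\infty\}.
\]
It is non-empty, since we can place the nodes strictly between $n+1$
points at which $J$ is finite. If $K$ is singular, then $Y\subseteq S$,
because $F(\xx,\cdot)=-\infty$ on an interval reduced to a node.

The next fact is Lemma 3.3 of \cite{Homeo}. We prove it by exponentiating,
as is done for a fixed interval in Lemma 3.2 of \cite{FentonType}. It
serves only for the existence of equioscillation points.

\begin{proposition}\label{prop:cont}
If $K$ is singular, then each $m_j:\oS\to\uR$ is continuous.
\end{proposition}

\begin{proof}
Let $\varphi(\xx,t):=e^{f(\xx,t)}$ if $t\in I_j(\xx)$, and
$\varphi(\xx,t):=0$ otherwise. Near a point with
$t\notin\{x_1,\dots,x_n\}$ only one of the two cases occurs. At the other
points $e^f$ vanishes, while $0\le\varphi\le e^f$ everywhere. So $\varphi$
is continuous, hence uniformly continuous, on $\oS\times[0,1]$. As $e^J$
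is bounded, $e^{m_j(\xx)}=\sup_{t\in[0,1]}e^{J(t)}\varphi(\xx,t)$ is
continuous in $\xx$.
\end{proof}

\section{Comparison lemmas}\label{sec:lemmas}

\begin{lemma}[\textbf{Majorization lemma}]\label{lem:major}
Let $g:[0,1]\to\uR$ be continuous and non-decreasing, and finite and
concave on $(0,1]$. For $i=1,\dots,k$ let $p_i>0$ and $a_i,b_i\in[0,1]$,
with $g(a_i)$ finite. Suppose that $b_1\le\dots\le b_k$ and
\[
B_\ell:=\sum_{i=1}^{\ell}p_i(b_i-a_i)\ge0\qquad(\ell=1,\dots,k).
\]
Then $\sum_ip_ig(a_i)\le\sum_ip_ig(b_i)$. The inequality is strict if $g$
is strictly concave on $(0,1)$ and $a_i\ne b_i$ for some $i$.
\end{lemma}

\begin{proof}
Deleting the indices with $a_i=b_i$ preserves the hypotheses, so we may
assume that $k\ge1$ and $a_i\ne b_i$ for all $i$. Then $b_1>a_1\ge0$, so
$g$ has a finite left derivative $c_i$ at each $b_i$, and
$c_1\ge\dots\ge c_k\ge c_{k+1}:=0$. The supporting lines at the $b_i$ and
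summation by parts give
\begin{equation}\label{eq:Abel}
\sum_{i=1}^kp_i\bigl(g(b_i)-g(a_i)\bigr)
\ge\sum_{i=1}^kc_ip_i(b_i-a_i)
=\sum_{\ell=1}^k(c_\ell-c_{\ell+1})B_\ell\ge0.
\end{equation}
For strictly concave $g$ the first inequality is strict.
\end{proof}

\begin{lemma}[\textbf{Least partial sum lemma}]\label{lem:key}
Let $\xx,\yy\in\oS$, and let $j\in\{0,\dots,n\}$ be any index at which
$D_j(\xx,\yy)$ is minimal. Then
\[
m_j(\xx)\le m_j(\yy).
\]
The inequality is strict if $K$ is strictly concave, $\xx\ne\yy$ and
$m_j(\xx)>-\infty$.
\end{lemma}

\begin{proof}
If $j>0$, then $D_j\le D_{j-1}$ says that $y_j\le x_j$. If $j<n$, then
$D_j\le D_{j+1}$ says that $x_{j+1}\le y_{j+1}$. Hence
$I_j(\xx)\subseteq I_j(\yy)$.

Let $t\in I_j(\xx)$ with $f(\xx,t)$ finite. We apply Lemma
\ref{lem:major}, with the weights $r_i$, to the distances from $t$ to the
nodes on each side of $t$, listed from $t$ outwards:
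\[
\begin{array}{l|c|c|c|c}
 &\text{order of the indices }i&a_i&b_i&g(s)\\ \hline
\text{left}&j,\ j-1,\ \dots,\ 1&t-x_i&t-y_i&K(s)\\
\text{right}&j+1,\ j+2,\ \dots,\ n&x_i-t&y_i-t&K(-s)
\end{array}
\]
(One list may be empty.) Along either list the $b_i$ are non-decreasing,
and the partial sums of $r_i(b_i-a_i)$ are, respectively,
\begin{align*}
\sum_{i=\ell+1}^{j}r_i(x_i-y_i)&=D_\ell-D_j\qquad(0\le\ell<j),\\
\sum_{i=j+1}^{\ell}r_i(y_i-x_i)&=D_\ell-D_j\qquad(j<\ell\le n).
\end{align*}
All of these are non-negative by the choice of $j$. Adding the two
resulting inequalities we get
\begin{equation}\label{eq:pointwise}
f(\xx,t)\le f(\yy,t),
\end{equation}
with strict inequality if $K$ is strictly concave and $\xx\ne\yy$.

To pass to the suprema, we may assume that $m_j(\xx)$ is finite. Choose
$t_\nu\in I_j(\xx)$ with $F(\xx,t_\nu)\to m_j(\xx)$ and
$t_\nu\to t\in I_j(\xx)$. Since $J$ is bounded above,
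$f(\xx,t)=\lim f(\xx,t_\nu)$ is finite, and
$J(t_\nu)\to m_j(\xx)-f(\xx,t)$. As $t_\nu\in I_j(\yy)$,
\[
m_j(\yy)\ge\lim_{\nu\to\infty}F(\yy,t_\nu)=m_j(\xx)+f(\yy,t)-f(\xx,t).
\]
Both assertions now follow from \eqref{eq:pointwise}.
\end{proof}

\begin{remark}
The last paragraph of the proof plays the part of the Trivial Lemma of
\cite{FNR}. That it needs no semicontinuity of $J$ was noted by Nagy and
R\'ev\'esz \cite{NR}.
\end{remark}

\section{Intertwining and equioscillation}\label{sec:main}

The first theorem contains Theorem 4.1 of \cite{FNR}. The second contains
Theorems 3.1 and 3.2 and Corollary 3.1 of that paper.

\begin{theorem}[\textbf{Intertwining theorem}]\label{thm:inter}
Let $K$ be a monotone, strictly concave kernel function and $J$ an
$n$-field function. For any two different $\xx,\yy\in Y$ there are indices
$i,j$ with
\[
m_j(\xx)<m_j(\yy)\qquad\text{and}\qquad m_i(\xx)>m_i(\yy).
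\]
One can take for $j$ any index minimizing, and for $i$ any index
maximizing, the partial sums \eqref{eq:D}.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:key} to $(\xx,\yy)$ and to $(\yy,\xx)$, and note that
$D_\ell(\yy,\xx)=-D_\ell(\xx,\yy)$.
\end{proof}

\begin{theorem}[\textbf{Equioscillation theorem}]\label{thm:equi}
Let $K$ be a singular, monotone, strictly concave kernel function and $J$
an $n$-field function. There are $\zz\in Y\subseteq S$ and $\mu\in\RR$
such that $m_0(\zz)=\dots=m_n(\zz)=\mu$ and
\begin{equation}\label{eq:sandwich}
\mul(\xx)<\mu<\mol(\xx)\qquad\text{for all }\xx\in\oS\setminus\{\zz\}.
\end{equation}
Thus $M(S)=m(S)=\mu$, and $\zz$ is the only equioscillation point, the
only minimum point of $\mol$, and the only maximum point of $\mul$ in
$\oS$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cont}, $\mul$ attains its maximum $\mu$ over
$\oS$ at some $\zz$. Since $Y\neq\emptyset$, the value $\mu$ is finite and
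$\zz\in Y\subseteq S$.

Suppose that $m_k(\zz)>\mu$ for some $k$, and take $t\in I_k(\zz)$ with
$F(\zz,t)>\mu$. By singularity, $t\notin\{z_1,\dots,z_n\}$. Let $\yy$
agree with $\zz$ except that
\[
y_k:=z_k+\frac h{r_k}\quad(\text{if }k>0),\qquad
y_{k+1}:=z_{k+1}-\frac h{r_{k+1}}\quad(\text{if }k<n).
\]
For small $h>0$ we have $\yy\in S\setminus\{\zz\}$, $t\in I_k(\yy)$ and
$F(\yy,t)>\mu$, so $m_k(\yy)>\mu$. Moreover,
$D_j(\zz,\yy)=D_k(\zz,\yy)-h$ for every $j\ne k$. All these $j$ are
therefore minimizing indices, and Lemma \ref{lem:key} gives
$m_j(\yy)>m_j(\zz)\ge\mu$ for each of them. Hence $\mul(\yy)>\mu$, a
contradiction. So $m_k(\zz)=\mu$ for all $k$.

Now let $\xx\ne\zz$. Lemma \ref{lem:key} for $(\zz,\xx)$ gives a $j$ with
$\mu<m_j(\xx)$. For $(\xx,\zz)$ it gives an $i$ with $m_i(\xx)<\mu$, this
being trivial if $m_i(\xx)=-\infty$. This proves \eqref{eq:sandwich}, and
the remaining assertions follow from it.
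\end{proof}

\section{The role of the conditions}\label{sec:conditions}

Singularity was not used in Theorem \ref{thm:inter}. That theorem
therefore proves the intertwining asserted in Conjecture 2.4 of
\cite{Nonsingular}, also for fields that are not upper semicontinuous.
(For singular kernels and such fields the statement is already recorded in
\cite{Nikiforova}.) The conjecture further asserts that the
equioscillation point is unique. This follows too, since $\mol$ is finite
everywhere, so that two equioscillation points would be regular node
systems whose maxima do not intertwine. Existence was already known in the
setting of the conjecture: by Theorem 1.3 of \cite{FentonType}, a monotone
kernel and an upper semicontinuous field always admit an equioscillation
point.

If instead we give up strict concavity, we recover Corollaries 3.2 and 4.2
of \cite{FNR}.

\begin{corollary}\label{cor:weak}
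Let $K$ be a monotone kernel function and $J$ an $n$-field function.
\begin{enumerate}
\item[(a)] There are no $\xx,\yy\in\oS$ with $m_j(\xx)>m_j(\yy)$ for all
$j$.
\item[(b)] If $K$ is singular, then equioscillation points exist. Each
such point $\zz$ lies in $Y$ and satisfies $\mol(\zz)=M(S)=m(S)$.
\item[(c)] If $K$ is singular and strictly monotone, then the
equioscillation point is unique.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is contained in Lemma \ref{lem:key}. It implies that
\begin{equation}\label{eq:weak}
\mul(\xx)\le\mol(\yy)\qquad(\xx,\yy\in\oS).
\end{equation}

(b) Following \cite{FNR}, consider the strictly concave kernels
$K(t)+\eta\sqrt{|t|}$, $\eta>0$, and let $\zz_\eta$ be their
equioscillation points from Theorem \ref{thm:equi}. The change of kernel
raises $F$ by an amount between $0$ and $\eta\sum_ir_i$, so for the
original kernel $\mol(\zz_\eta)\le\mul(\zz_\eta)+\eta\sum_ir_i$. By
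Proposition \ref{prop:cont}, any limit point of $\zz_\eta$ as $\eta\to0$
equioscillates. For every equioscillation point $\zz$, \eqref{eq:weak}
gives $\sup_{\oS}\mul=\mul(\zz)=\mol(\zz)=\inf_{\oS}\mol$. As
$Y\ne\emptyset$, it follows that $\zz\in Y\subseteq S$ and
$\mol(\zz)=M(S)=m(S)$.

(c) Let $\xx\ne\yy$ be equioscillation points. By (b), they lie in $S$ and
have the same interval maxima. Some $D_\ell(\xx,\yy)$ is non-zero, so
after exchanging $\xx$ and $\yy$ if necessary, the least partial sum $D_j$
is negative; in particular $j>0$. Consider \eqref{eq:Abel} for the left
list in the proof of Lemma \ref{lem:key}. There $B_k=D_0-D_j>0$. Also
$c_k>0$, because all the distances $t-y_i$ are less than $1$ and $K$ is
concave and strictly increasing on $(0,1)$. So the last inequality in
\eqref{eq:Abel} is strict, and hence so is \eqref{eq:pointwise}. The proof
of Lemma \ref{lem:key} then gives $m_j(\xx)<m_j(\yy)$, a contradiction.
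\end{proof}

Monotonicity cannot simply be omitted: Example 5.4 of \cite{FNR} gives a
non-monotone kernel for which (a) fails.

\section{Application to the Bojanov--Chebyshev problem}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:Bojanov}]
An increasing affine change of variable multiplies all the $T_\xx$ by one
constant, so we may take $[a,b]=[0,1]$. The kernel $K:=\log|\cdot|$ is
singular, monotone and strictly concave. The weight $w$ is bounded, being
upper semicontinuous, so $J:=\log w$ is an $n$-field function. We have
$wT_\xx=e^{F(\xx,\cdot)}$ and $\|wT_\xx\|=e^{\mol(\xx)}>0$. By Theorem
\ref{thm:equi} the norm has a unique minimizer, which is also the only
equioscillation point.

If $\xx$ equioscillates, then the upper semicontinuous function $wT_\xx$
attains the value $\|wT_\xx\|$ at some $t_k$ in each $I_k(\xx)$. No $t_k$
is a node, since $T_\xx$ vanishes at the nodes, so the $t_k$ interlace
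with the nodes as required. Conversely, if such points $t_k$ exist, then
$m_k(\xx)=\mol(\xx)$ for all $k$, and $\xx$ equioscillates.
\end{proof}

\end{document}
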